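\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\cU}{\mathscr U}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\sU}{\mathsf U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
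\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Equations and periods of orbifolds of Nikulin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a complex symplectic vector space of dimension $6$, and let $G\subset\PP(W)$ be the Grassmannian of its lagrangian subspaces in the Pl\"ucker embedding. The space $W$ is symplectic of dimension $14$, and for every $U\in G$ the affine tangent space $T_U\subset W$ is lagrangian. Fix $L\in G$ and let $\LL$ be the Grassmannian of lagrangian subspaces of $W$. To $A\in\LL$ we attach
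\begin{equation}\label{zeta}
Z_A:=\{U\in G\mid U\cap L\neq\{0\},\ \ T_U\cap A\neq\{0\}\}.
\end{equation}
If $A$ lies in a certain open dense subset $\LL^0\subset\LL$, then $Z_A$ is a normal $4$-fold cut out on $G$ by a hyperplane and a cubic, and it has a natural double cover
\begin{equation}
f_A\colon Y_A\lra Z_A,
\end{equation}
see Subsection~\ref{subsec:local}. We let $h_A:=c_1(f_A^{*}\cO_{Z_A}(1))$. We will show that the $Y_A$'s are irreducible symplectic orbifolds, and that they depend on the full number of moduli.

Let $\iota$ be a symplectic involution of a hyperk\"ahler manifold $X$ of type $K3^{[2]}$. The quotient $X/\iota$ is singular along a $K3$ surface and at $28$ points. Its blow-up along the surface is a \emph{Nikulin orbifold}, and the irreducible symplectic orbifolds deformation equivalent to it are said to be of \emph{Nikulin type}. Polarized orbifolds of Nikulin type have $13$ moduli. The quotient construction accounts for only $12$ of them, and so do the relative Prym varieties of Markushevich and Tikhomirov~\cite{MT}. Thus one has the problem of constructing the general member of a polarized family. For hyperk\"ahler manifolds the corresponding problem is solved by explicit projective models in a handful of cases, see~\cite{BD,IR1,OG1,DV,LLSvS,IKKR2}.

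The main earlier result for orbifolds of Nikulin type is due to Camere, Garbagnati, G.~Kapustka and M.~Kapustka~\cite{CGKK}; see also~\cite{CGKK2}. By deforming a quotient they proved that a general orbifold with a polarization of degree $2$ and divisibility $1$ is a double cover of a special complete intersection of type $(3,4)$ in $\PP^6$. That result does not say which complete intersections occur, and it gives no parameter space. As far as we know, no moduli space of polarized orbifolds of Nikulin type has been parametrized by explicit equations, and it was not known whether the moduli space studied in~\cite{CGKK} is unirational.

We need some notation for the moduli spaces; details are in Subsection~\ref{subsec:nikulin}. The \emph{degree} of a polarization is its Beauville--Bogomolov square. We call a polarization $h$ \emph{characteristic} if $h/2$ represents the characteristic element of the discriminant group of $H^2$. Let $\DD_4$ be the period space for characteristic polarizations of degree $4$. Let $\DD_2'$ and $\DD_2''$ be the period spaces for polarizations of degree $2$ and divisibility $1$ and $2$ respectively. Each of them is irreducible of dimension $13$ and birational to the corresponding moduli space. Our main results are the following.

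\begin{thm}\label{thm:family}
Let $A\in\LL^0$. Then $Y_A$ is an orbifold of Nikulin type and $h_A$ is a characteristic polarization of degree $4$. Every small deformation of $(Y_A,h_A)$ is isomorphic to $(Y_{A'},h_{A'})$ for some $A'\in\LL^0$.
\end{thm}

\begin{thm}\label{thm:period}
Let $P<\Sp(V)$ be the stabilizer of $L$. The period map $\cP\colon\LL^0\to\DD_4$ has open dense image, and its non-empty fibers are the $P$-orbits. The variety $\DD_4$ is rational.
\end{thm}

\begin{thm}\label{thm:two}
The varieties $\DD_2'$ and $\DD_2''$ are unirational. In particular the moduli space of the orbifolds studied in~\cite{CGKK} is unirational.
\end{thm}

Theorem~\ref{thm:two} is proved by means of periods. We do not obtain equations for the general complete intersection of~\cite{CGKK}.

We outline the proofs. The variety $Z_A$ lies in the fixed locus of the involution $U\mapsto U^{\bot}$ on a special EPW cube~\cite{IKKR2}, but we will study it directly. A local computation shows that $Y_A$ has trivial canonical class and only singularities of type $\CC^4/\pm1$. In order to find its deformation type we let $A$ tend to a lagrangian which meets $G$. In Section~\ref{sec:fourfolds} we prove that a component of the limit is birational to the quotient of a double EPW quartic~\cite{IKKR1} by a symplectic involution. Such quotients are also the starting point of~\cite{CGKK}; we deform them in a different direction. The degeneration method of Koll\'ar, Laza, Sacc\`a and Voisin~\cite{KLSV} then shows that $Y_A$ is of Nikulin type, with no need to analyze the rest of the limit. In Section~\ref{sec:period} we recover $A$ from $(Y_A,h_A)$, and we identify $\LL/P$ birationally with the quotient of a vector space by a group of order $48$. In Section~\ref{sec:two} we show that the periods of orbifolds of degree $2$ come from $K3$ double planes branched over six-nodal sextics equipped with an \'etale double cover. We then produce a unirational family of such sextics with $13$ moduli, as discriminants of conic bundles.

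\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangian degeneracy loci and their double covers}\label{subsec:covers}

Let $(\mathsf V,\omega)$ be a symplectic vector space and $\mathsf A\subset\mathsf V$ a lagrangian subspace. Let $M$ be a smooth variety and $\cT\subset\mathsf V\otimes\cO_M$ a lagrangian sub-bundle. Let $p\in M$ and $K:=\cT_p\cap\mathsf A$; we call $\dim K$ the \emph{corank} at $p$. Near $p$ the bundle $\cT$ is the graph of a family of quadratic forms on $\mathsf A$. By completing squares, as in~\cite{OG3}, one finds that this family is analytically congruent to $1\oplus\mu$, where $\mu$ is a symmetric matrix of size $\dim K$ which vanishes at $p$. We call $\mu$ a \emph{local matrix}. Up to sign its differential is
\begin{equation}\label{diff}
d\mu\colon T_pM\lra\Sym^2K^{\vee},\qquad d\mu(v)(k,k')=\omega(k,\partial_v\wt{k}'),
\end{equation}
where $\wt k'$ is any local section of $\cT$ extending $k'$.

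We say that $\cT$ is \emph{transverse} to $\mathsf A$ at $p$ if~\eqref{diff} is surjective. This is an open condition on $(p,\mathsf A)$. It means that the classifying map of $\cT$ is transverse to the locus of lagrangians meeting $\mathsf A$ in dimension $\dim K$. By Kleiman's transversality theorem, if $\mathsf A$ is general then $\cT$ is transverse to $\mathsf A$ at all points of $M$.

Next we give a birational form of the double covers of~\cite{OG1,OG2,DK}. Suppose that $\det\cT=\cN^{\otimes2}$. Let $Z\subset M$ be an irreducible subvariety, and let $K\subsetneq\mathsf A\otimes\CC(Z)$ be the intersection of $\cT$ and $\mathsf A$ at its generic point. Choose a basis of $K$. Complete it to a basis of $\mathsf A\otimes\CC(Z)$ with constant wedge product. Complete it also to a basis of $\cT\otimes\CC(Z)$ whose wedge product is the square of a rational section of $\cN|_Z$. The form $\omega$ pairs the two sets of added vectors perfectly. The determinant of the pairing is well defined modulo squares; it is the \emph{discriminant}
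\[
\delta\in\CC(Z)^{*}/\CC(Z)^{*2}.
\]
The \emph{double cover} of $Z$ is the normalization of $Z$ in $\CC(Z)[\sqrt\delta]$. In the analytic neighborhood of a normal point of $Z$ one has, up to units and squares,
\begin{equation}\label{minor}
\delta=\text{a principal minor of $\mu$ of maximal size not vanishing identically on $Z$.}
\end{equation}
The empty minor is equal to $1$. The same definitions make sense if $\mathsf A$ varies in a family with trivial determinant.

\subsection{The Grassmannian $G$}\label{subsec:grass}

For the facts recalled here see~\cite{IR2}. Given $3\times3$ matrices $x,y$ we let $x^{\#}$ be the adjugate of $x$, and we set
\[
x\times y:=(x+y)^{\#}-x^{\#}-y^{\#},\qquad\la x,y\ra:=\Tr(xy).
\]
The trilinear form $\la x\times y,z\ra$ is symmetric. We write $x{\times}$ for the linear map $y\mapsto x\times y$.

Let $J$ be the space of symmetric $3\times3$ matrices. Taking graphs identifies $J$ with an open subset of $G$, and we may assume that $L$ corresponds to $0\in J$. Then $W=\CC\oplus J\oplus J\oplus\CC$, with coordinates $(t,x,y,u)$ and symplectic form
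\[
tu'-t'u-\la x,y'\ra+\la x',y\ra.
\]
The Pl\"ucker vector of $s\in J$ and the affine tangent space at $s$ are
\begin{equation}\label{chart}
p(s)=(1,s,s^{\#},\det s),\qquad
T_s=\CC p(s)\oplus\{(0,x,s\times x,\la s^{\#},x\ra)\mid x\in J\}.
\end{equation}
The variety $G$ is arithmetically Cohen--Macaulay of dimension $6$ and degree $16$, and $\omega_G=\cO_G(-4)$. Its ideal is generated by the equations
\begin{equation}\label{quadrics}
x^{\#}=ty,\qquad y^{\#}=ux,\qquad xy=tu\cdot1.
\end{equation}

Let $\cU\subset V\otimes\cO_G$ be the tautological bundle. From now on $\cT\subset W\otimes\cO_G$ is the bundle with fibers $T_U$. There is an exact sequence
\begin{equation}\label{tangent}
0\lra\cO_G(-1)\lra\cT\lra\Sym^2\cU^{\vee}(-1)\lra0.
\end{equation}
We have $\det\cU=\cO_G(-1)$ and $\det\cT=\cO_G(-3)$.

Let $S(l):=\{U\in G\mid\dim(U\cap L)=l\}$, and let $S:=S(1)\cup S(2)\cup S(3)$. Then $S$ is the hyperplane section $u=0$. The bundle $\cU$ is everywhere transverse to $L$. Hence $S$ has multiplicity $l$ along $S(l)$. The locus $\sing S=G\cap\{y=u=0\}$ is the cone with vertex $L$ over a Veronese surface.

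The group $P$ has dimension $15$. It is the semidirect product of $\GL_3$ and $J$. An element $g\in\GL_3$ of determinant $d$ and an element $b\in J$ act on $W$ as follows:
\begin{align}
g(t,x,y,u)&=(d^{-1}t,\ d^{-1}gxg^{T},\ d\,g^{-T}yg^{-1},\ du),\label{levi}\\
b(t,x,y,u)&=(t+\la b,x\ra+\la b^{\#},y\ra+u\det b,\ x+b\times y+ub^{\#},\ y+ub,\ u).\label{unip}
\end{align}

\subsection{Orbifolds of Nikulin type, lattices and periods}\label{subsec:nikulin}

Mongardi~\cite{Mo} proved that a symplectic involution of a manifold of type $K3^{[2]}$ fixes exactly a $K3$ surface and $28$ isolated points, and that all such involutions are deformation equivalent. Let $Y$ be an orbifold of Nikulin type. We will use the following results.
\begin{enumerate}
\item[(N1)] The smooth locus $Y^{\rm sm}$ is simply connected. There are $28$ singular points, all of type $\CC^4/\pm1$, and deformations of $Y$ are locally trivial~\cite{Me2}.
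\item[(N2)] The Beauville--Bogomolov form $q$ satisfies $\int_Y\alpha^4=6q(\alpha)^2$. The lattice $H^2(Y;\ZZ)$ is isometric to
\[
\Lambda:=\sU(2)^3\oplus E_8(-1)\oplus\ZZ\epsilon_1\oplus\ZZ\epsilon_2,\qquad q(\epsilon_i)=-2,
\]
where $\sU$ is the hyperbolic plane. For a Nikulin orbifold one may choose the isometry so that the exceptional divisor has class $\epsilon_1+\epsilon_2$; see~\cite{Me1} and Theorem~3.6 of~\cite{MR2}.
\item[(N3)] If $H$ is a Cartier divisor, then $\chi(\cO_Y(H))=(q(H)^2+6q(H)+12)/4$; see~\cite{CGKK}.
\item[(N4)] The local Torelli theorem holds and the period map is surjective~\cite{Me2}. Two polarized orbifolds of Nikulin type are isomorphic if there is a Hodge isometry between their $H^2$'s which matches the polarizations. This follows from the global Torelli theorem~\cite{Me2,MR1} and the maximality of the monodromy group~\cite{BMM,Nan}.
\end{enumerate}

For an even lattice $\Gamma$ we let $D(\Gamma):=\Gamma^{\vee}/\Gamma$, with its quadratic form $q$ valued in $\QQ/2\ZZ$. Suppose that $\Gamma$ is \emph{$2$-elementary of length $a$}, i.e.~$D(\Gamma)\cong(\ZZ/2)^a$. The \emph{characteristic element} is the unique $c\in D(\Gamma)$ such that $(c,x)\equiv q(x)\pmod\ZZ$ for all $x\in D(\Gamma)$. One has $(c,c)\equiv a/2\pmod{\ZZ}$. If $\Gamma$ is indefinite, it is determined by its signature, by $a$, and by whether $c$ vanishes; see Theorem~3.6.2 of~\cite{Ni}.

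The lattice $\Lambda$ has signature $(3,13)$, length $8$ and $c=(\epsilon_1+\epsilon_2)/2\neq0$. Hence $\Lambda\cong\sU^3\oplus D_4(-1)\oplus(-2)^6$. Each of the following sets of vectors $h\in\Lambda$ is a single $O(\Lambda)$-orbit:
\begin{enumerate}
\item[(1)] $q(h)=4$ and $h\equiv\epsilon_1+\epsilon_2\pmod{2\Lambda}$;
\item[(2)] $q(h)=2$ and $(h,\Lambda)=\ZZ$;
\item[(3)] $q(h)=2$ and $(h,\Lambda)=2\ZZ$.
\end{enumerate}
For (1) and (2) this is Eichler's criterion, Proposition~3.3 of~\cite{GHS}. In case (3) we have $\Lambda=\ZZ h\oplus h^{\bot}$, and $h^{\bot}$ is the unique $2$-elementary even lattice of signature $(2,13)$ and length $7$.

For a lattice $\Gamma$ of signature $(2,n)$ let
\[
\Omega_\Gamma:=\{[\sigma]\in\PP(\Gamma_\CC)\mid(\sigma,\sigma)=0,\ (\sigma,\ov\sigma)>0\}.
\]
Let $O(\Lambda,h)$ be the stabilizer of $h$. We define $\DD_4$, $\DD_2'$, $\DD_2''$ to be the quotient $O(\Lambda,h)\backslash\Omega_{h^{\bot}}$ for $h$ as in (1), (2), (3) respectively. These varieties are irreducible. Indeed by Eichler's criterion we may take $h$ orthogonal to a summand $\sU$, and the reflection in a vector of square $2$ of that summand exchanges the two components of $\Omega_{h^\bot}$. By (N4) the three varieties are birational to the corresponding moduli spaces. A locally liftable holomorphic map from a smooth variety to one of them is algebraic by Borel's theorem~\cite{Bo}.

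\subsection{Degenerations}

The following is the method used in~\cite{KLSV} for determining deformation types, in the form that we need.

\begin{prp}\label{prp:degen}
Let $\cY\to B$ be a flat projective morphism from a normal variety to a smooth curve, and let $0\in B$. Suppose that the fibers $\cY_b$ for $b\neq0$ are $\QQ$-factorial terminal varieties with trivial canonical class. Suppose also that $\cY_0$ has a component of multiplicity one which is birational to a projective Nikulin orbifold. Then $\cY_b$ is of Nikulin type for some $b\neq0$.
\end{prp}

\begin{proof}
Birational projective primitive symplectic varieties with $\QQ$-factorial terminal singularities are locally trivial deformations of each other, by Theorem~6.16 of~\cite{BL}. Birational minimal models are isomorphic in codimension $1$, so if one of them is primitive symplectic then so is the other. This gives the following.
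\begin{itemize}
\item[$(*)$] A projective $\QQ$-factorial terminal variety with numerically trivial canonical class is of Nikulin type as soon as it is birational to a projective orbifold of Nikulin type.
\end{itemize}

The given component of $\cY_0$ is not uniruled. We apply Theorem~2.1 of~\cite{KLSV}, in the local form of Theorem~7.2 of~\cite{BL}. After shrinking $B$ and making a finite base change, $\cY$ is birational over $B$ to a projective family $\cY'$ whose central fiber has canonical singularities and numerically trivial canonical class, and is birational to the given component. Let $\wt Y\to\cY_0'$ be a $\QQ$-factorial terminalization. By $(*)$ the variety $\wt Y$ is of Nikulin type. In particular $\cY'_0$ is a projective symplectic variety.

By Theorem~1 of~\cite{Na2} the contraction $\wt Y\to\cY'_0$ deforms along with $\wt Y$, and the induced map $\mathrm{Def}(\wt Y)\to\mathrm{Def}(\cY_0')$ is surjective. Hence for $b$ close to $0$ the fiber $\cY'_b$ is bimeromorphic to a small deformation of $\wt Y$. That deformation is K\"ahler and Moishezon with rational singularities, so it is projective~\cite{Na1}. For general $b$ the fibers $\cY_b$ and $\cY'_b$ are birational, and we conclude by $(*)$.
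\end{proof}

\section{The fourfolds $Y_A$}\label{sec:fourfolds}

\subsection{Local structure of $Y_A$}\label{subsec:local}

\begin{dfn}
Let $\LL^0\subset\LL$ be the set of $A$ such that $\cT|_{S(l)}$ is everywhere transverse to $A$ for $l=1,2,3$.
\end{dfn}

Let $U\in S$, and let $\mu_1$, $\mu_2$ be local matrices at $U$ for $(\cT,A)$ and $(\cU,L)$ on $G$. The map $d\mu_2$ is surjective, and its kernel is the tangent space to the stratum containing $U$. Hence $A\in\LL^0$ if and only if the following holds at each $U\in S$:
\begin{equation}\label{coords}
\text{the entries of $\mu_1$ and $\mu_2$ on and above the diagonal are part of a coordinate system.}
\end{equation}
Since $S$ is projective, $\LL^0$ is open. It is $P$-invariant, and it is dense by Kleiman's theorem.

Let $A\in\LL^0$. The \emph{type} of $U\in Z_A$ is $(k,l):=(\dim(T_U\cap A),\dim(U\cap L))$. By~\eqref{coords} we have $\binom{k+1}2+\binom{l+1}2\le6$, so $k,l\in\{1,2\}$. Let $Z_A^0$ be the set of points of type $(1,1)$. The lagrangian bundle $\cT\oplus\cU\subset(W\oplus V)\otimes\cO_G$ has determinant $\cO_G(-2)^{\otimes2}$. We let $f_A\colon Y_A\to Z_A$ be the double cover attached to this bundle and to $A\oplus L$.

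\begin{prp}\label{prp:local}
Let $A\in\LL^0$. Then the following hold:
\begin{enumerate}
\item[(1)] $Z_A$ is a normal irreducible $4$-fold with smooth locus $Z_A^0$. It is the complete intersection of $G$, a hyperplane and a cubic. The points of type $(1,2)$ form a non-empty surface.
\item[(2)] $Y_A$ is irreducible with trivial canonical class, and $f_A$ is \'etale exactly over $Z_A^0$.
\item[(3)] $Y_A$ is smooth except for one point of type $\CC^4/\pm1$ over each point of type $(2,2)$.
\item[(4)] Locally on $\LL^0$ the $Y_A$'s form a locally trivial projective family.
\end{enumerate}
\end{prp}

\begin{proof}
The local equations $\det\mu_2=\det\mu_1=0$ of $Z_A$ glue to sections of $\cO_G(1)$ and $\cO_G(3)$. The singular symmetric $2\times2$ matrices are those of the form $\xi\xi^T$, with $\xi\in\CC^2$ unique up to sign. By~\eqref{coords} and~\eqref{minor} we have the following local models.
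\begin{itemize}
\item Type $(1,1)$: the variety $Z_A$ is smooth and $\delta=1$.
\item Types $(2,1)$ and $(1,2)$: we have $Z_A=(\CC^2_\xi/\pm1)\times\CC^2$ and $\delta=\xi_1^2$. Hence $Y_A=\CC^2\times\CC^2$.
\item Type $(2,2)$: we have $Z_A=(\CC^2_\xi/\pm1)\times(\CC^2_\eta/\pm1)$ and $\delta=\xi_1^2\eta_1^2$. Hence $Y_A=\CC^4/\pm1$.
\end{itemize}
These models persist as $A$ varies, and this gives (3) and (4). The variety $Z_A$ is normal and, being a complete intersection, connected. The cubic meets the $3$-fold $\sing S$ in a surface, and only finitely many points have type $(2,2)$. This proves (1). The cover is ramified at the points of type $(1,2)$, so $Y_A$ is irreducible. By adjunction $\omega_{Z_A}$ is trivial, and $f_A$ is \'etale in codimension $1$. This proves (2).
\end{proof}

Let $\cC_A$ and $\cC_L$ be the restrictions to $Z_A$ of the cokernels of $\cT\to(W/A)\otimes\cO_G$ and $\cU\to(V/L)\otimes\cO_G$. Locally they are the cokernels of $\mu_1$ and $\mu_2$. On $Z_A^0$ they are the line bundles dual to $\cT\cap A$ and $\cU\cap L$. By~\eqref{diff} their squares are the normal bundles of the cubic section and of the hyperplane section. Thus
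\begin{equation}\label{squares}
\cC_A^{\otimes2}\cong\cO(3),\qquad\cC_L^{\otimes2}\cong\cO(1)\qquad\text{on $Z_A^0$.}
\end{equation}

\begin{rmk}
By~\eqref{chart} the space $T_s$ is the graph of the quadratic form
\[
\varphi_s(t,x):=2\bigl(\la s,x^{\#}\ra-t\la s^{\#},x\ra+t^2\det s\bigr)
\]
on $\CC\oplus J$. A general $A$ is the graph of a general quadratic form $q_A$ on the same space. Thus $Z_A\cap J$ has equations $\det s=\det(q_A-\varphi_s)=0$. One gets $Y_A$ by taking the square root of the product of a principal $2\times2$ minor of $s$ and a principal $6\times6$ minor of $q_A-\varphi_s$.
\end{rmk}

\subsection{Double EPW quartics with an involution}\label{subsec:quartic}

We recall the construction of~\cite{IKKR1} in matrix notation. Let $M$ be the space of all $3\times3$ matrices. Let
\[
C:=\{[t:m]\in\PP(\CC\oplus M)\mid m^{\#}=0\}
\]
be the cone over $\PP^2\times\PP^2$. Give $M\oplus M$ the symplectic form $\omega((\xi,\eta),(\xi',\eta'))=\la\xi,\eta'\ra-\la\xi',\eta\ra$. On $C$ there is a lagrangian bundle $\ov\cT$ of determinant $\cO_C(-4)$, with fibers
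\[
\ov\cT_{[t:m]}=\{(t\xi+\kappa,\ m\times\xi)\mid\xi\in M,\ \kappa\in\ker(m{\times})\}.
\]
If $\rk m=1$, then $\im(m{\times})=\{\eta\mid m\eta=\eta m=0\}$, and $\ker(m{\times})$ is its orthogonal.

For a lagrangian $\ov A\subset M\oplus M$ let $D_{\ov A}\subset C$ be the quartic section on which the corank is positive. Theorem~0.1 of~\cite{IKKR1} states that, for general $\ov A$, there is a double cover of $D_{\ov A}$ branched along the surface of corank $2$ which is a hyperk\"ahler manifold of type $K3^{[2]}$. That manifold is simply connected, so the smooth locus of $D_{\ov A}$ has only one connected \'etale double cover. Hence the cover of~\cite{IKKR1} is the one defined in Subsection~\ref{subsec:covers}.

Let $I\subset M$ be the space of skew matrices. Given a self-adjoint map $Q\colon J\to J$ we let
\[
\ov A_Q:=\{(x,\,Qx+n)\mid x\in J,\ n\in I\}.
\]
Let $D_Q:=D_{\ov A_Q}$, and let $X_Q\to D_Q$ be its double cover. Transposition of matrices preserves $\ov A_Q$ and $D_Q$. Double EPW quartics with this symmetry are studied in~\cite{CGKK}. We need the particular normal form above, so we prove the relevant statements.

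\begin{prp}\label{prp:smooth}
If $Q$ is general, then $X_Q$ is a hyperk\"ahler manifold of type $K3^{[2]}$.
\end{prp}

\begin{proof}
The vertex of $C$ is not in $D_Q$ because $Q$ is invertible. We will show that $\ov\cT$ is transverse to $\ov A_Q$ at all other points. The lagrangians with these two properties form a connected open set. Over that set the double covers form a smooth projective family, by the local models in the proof of Proposition~\ref{prp:local}. Thus the proposition will follow from~\cite{IKKR1}.

Let $\Delta:=\{[0:aa^T]\mid[a]\in\PP^2\}\subset C$. A non-zero skew $3\times 3$ matrix has $1$-dimensional kernel. Hence $\ov\cT$ meets the isotropic space $0\oplus I$ only over $\Delta$. Away from $\Delta$, symplectic reduction by $0\oplus I$ turns $\ov\cT$ into a lagrangian sub-bundle of $J\oplus J$, and it turns $\ov A_Q$ into the graph of $Q$. It does not change~\eqref{diff}. The graph of $Q$ is a general lagrangian, so transversality holds away from $\Delta$.

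Now consider $[0:aa^T]\in\Delta$. Let $J_a:=\{aw^T+wa^T\mid w\in\CC^3\}$, and let $Q_a$ be the restriction to $J_a$ of the quadratic form of $Q$. Let $\varepsilon\neq0$ be a skew matrix such that $\varepsilon a=0$. The intersection $K$ of $\ov\cT$ and $\ov A_Q$ at our point is spanned by $k_0:=(0,\varepsilon)$ and the vectors $(x,Qx)$ with $x\in\ker Q_a$.

For each $a$ the map $Q\mapsto Q_a$ is onto $\Sym^2J_a^{\vee}$. Hence for general $Q$ the forms $Q_a$ have corank at most $1$, their determinant vanishes simply along a smooth curve $\Gamma\subset\Delta$, and $aa^T\notin\ker Q_a$ for all $a$. At a point of $\Gamma$ we write $k_1=(x,Qx)$, where $x=aw^T+wa^T$ spans $\ker Q_a$; thus $w\notin\CC a$. After a change of basis $a$ is the first coordinate vector. We evaluate~\eqref{diff} on three kinds of tangent vectors.
\begin{enumerate}
\item[(a)] We have $aa^T\times\varepsilon=-\varepsilon$, so in the direction of $t$ the vector $k_0$ extends as $(-t\varepsilon,\varepsilon)$. Hence $d\mu(k_0,k_0)=\Tr\varepsilon^2\neq0$.
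\item[(b)] Let $\nu^Ta=0$, and consider the arc $[0:(a+r\nu)(a-r\nu)^T]$. To first order in $r$ the vector $k_0$ extends as
\[
\bigl(0,\ \varepsilon-r\,(a(\varepsilon\nu)^T+(\varepsilon\nu)a^T)\bigr).
\]
Hence $d\mu(k_0,k_0)=0$ and $d\mu(k_1,k_0)=-2w^T\varepsilon\nu$. The latter is non-zero for a suitable $\nu$.
\item[(c)] Along $\Delta$ the vector $k_0$ stays in $\ov\cT\cap\ov A_Q$, so $d\mu(k_0,\cdot)=0$. Extend $x$ to $x(r)\in J_{a(r)}$. Then $d\mu(k_1,k_1)$ is minus the derivative of $\la Qx(r),x(r)\ra$. It is non-zero in a direction transverse to $\Gamma$.
\end{enumerate}
Item (a) gives transversality on $\Delta\setminus\Gamma$. The three items together give it on $\Gamma$.
\end{proof}

Let $Q$ be general and set
\[
Z_Q':=\{s\in J\mid\det s=\det(Q-s{\times})=0\},
\]
where $Q-s{\times}$ is viewed as an endomorphism of $J$. Let $\sigma(m):=(m+m^T)/2$. A quadratic form of rank at most $2$ is a product of two linear forms. Hence $\sigma$ identifies $\{\det s=0\}$ with the quotient of $\{m^{\#}=0\}$ by transposition. If $s=\sigma(m)$, then
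\begin{equation}\label{skew}
(m_{12}-m_{21})^2=-4(s_{11}s_{22}-s_{12}^2).
\end{equation}
For $x\in J$ the symmetric part of $m\times x$ is $\sigma(m)\times x$. Therefore
\[
\ov\cT_{[1:m]}\cap\ov A_Q\cong\ker(Q-\sigma(m){\times}),\qquad D_Q\cap\{t\neq0\}=\sigma^{-1}Z'_Q.
\]
In particular $Z'_Q$ is irreducible. At its generic point both $s$ and $Q-s{\times}$ have corank $1$. Let $\delta_1$ and $\delta_2$ be non-zero submaximal principal minors of $Q-s{\times}$ and of $s$ respectively, viewed as functions on $Z_Q'$.

Under $\omega$ the summand $I$ of $\ov A_Q$ pairs only with the skew part of $\xi$, by a constant perfect pairing. Hence the discriminant of $D_Q$ is the pull-back of $\delta_1$. Together with~\eqref{skew} this gives
\begin{equation}
\CC(X_Q)=\CC(Z'_Q)(\sqrt{\delta_1},\sqrt{\delta_2}),
\end{equation}
an extension of degree $4$. Let $\tau$ change the sign of $\sqrt{\delta_1}$ only, let $\rho$ change the sign of $\sqrt{\delta_2}$ only, and let $\iota:=\tau\rho$. These are regular involutions of $X_Q$, because $\tau$ is the covering involution and the other two lift transposition.

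\begin{clm}\label{clm:sympl}
The involution $\iota$ is symplectic. Hence $\CC(Z'_Q)(\sqrt{\delta_1\delta_2})$ is the function field of a projective Nikulin orbifold.
\end{clm}

\begin{proof}
We will show that neither $\tau$ nor $\rho$ has an isolated fixed point. By Mongardi's theorem both are then antisymplectic, so their product is symplectic.

The fixed locus of $\tau$ is the surface of corank $2$. A fixed point of $\rho$ lies over $D_Q^{+}:=\{[t:m]\in D_Q\mid m=m^T\}$. This set is a quartic section of a $3$-fold, so it has dimension at least $2$ at each point.

Suppose that $t\neq0$. Over a point of corank $2$ there is only one point of $X_Q$. At a point of corank $1$ we may choose for $\delta_1$ a minor which does not vanish there. The two points above it are then distinguished by the $\rho$-invariant function $\sqrt{\delta_1}$. Thus $\rho$ fixes every point over $D_Q^{+}\cap\{t\neq0\}$.

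Suppose that $t=0$, so that we are over $\Delta$. All points over the curve $\Gamma$ are fixed. Over $\Delta\setminus\Gamma$ the map $X_Q\to D_Q$ is \'etale, so any fixed point there lies on a fixed surface.
\end{proof}

\subsection{Proof that $Y_A$ is of Nikulin type}\label{subsec:type}

Let $Q$ be general, and consider the lagrangian subspace
\[
A_Q:=\{(0,x,Qx,u)\mid x\in J,\ u\in\CC\}\subset W.
\]
It contains the Pl\"ucker vector $(0,0,0,1)$. By~\eqref{chart} we have $T_s\cap A_Q\cong\ker(Q-s{\times})$. Hence
\[
Z_{A_Q}\cap J=Z'_Q.
\]
In the frame~\eqref{chart} the vector $(0,0,0,1)$ pairs only with $p(s)$, and the rest of the pairing between $A_Q$ and $T_s$ is $Q-s{\times}$. The pairing between $L$ and the graph of $s$ is $s$. The frames used here trivialize $\cT\oplus\cU$ on $J$, so their wedge product is a constant multiple of $p(s)^4$. It follows that the discriminant of $Z'_Q$ for $(\cT\oplus\cU,A_Q\oplus L)$ is $\delta_1\delta_2$.

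A general point $s$ of $Z'_Q$ has type $(1,1)$. Condition~\eqref{coords} holds at $s$, because $\sigma$ is \'etale over $s$ and $\ov\cT$ is transverse to $\ov A_Q$.

Let $B\subset\LL$ be a smooth irreducible locally closed curve through $A_Q$ such that $B\setminus\{A_Q\}\subset\LL^0$. We may assume that the tautological bundle has trivial determinant on $B$. The family of the $Z_A$'s is smooth over $B$ at $(s,A_Q)$. Hence its component $\cZ$ dominating $B$ contains $Z'_Q$. Let $\cY\to\cZ$ be the double cover; it is \'etale over $(s,A_Q)$. The fiber of $\cY$ over $A_Q$ therefore has a component of multiplicity one with function field $\CC(Z'_Q)(\sqrt{\delta_1\delta_2})$. The other fibers are the $Y_A$'s, which are $\QQ$-factorial and terminal by Proposition~\ref{prp:local}.

By Claim~\ref{clm:sympl} and Proposition~\ref{prp:degen}, $Y_A$ is of Nikulin type for one $A\in\LL^0$. Since $\LL^0$ is connected, all the other $Y_A$'s are projective locally trivial deformations of it. They have simply connected smooth locus and $h^{2,0}=1$. By the Fujiki relation the square of the $2$-form is non-zero, so it trivializes the canonical bundle. Thus every $Y_A$ with $A\in\LL^0$ is of Nikulin type.\qed

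\subsection{The polarization}

\begin{prp}\label{prp:pol}
Let $A\in\LL^0$. Then $h_A$ is a characteristic polarization of degree $4$. The map defined by the complete linear system $|h_A|$ is $f_A\colon Y_A\to Z_A\subset\PP^{12}$.
\end{prp}

\begin{proof}
We have $\int h_A^4=2\cdot3\cdot16=96$, so $q(h_A)=4$ by (N2). By (N3) and Kawamata--Viehweg vanishing $h^0(h_A)=13$. Since $Z_A$ spans the hyperplane $u=0$, the last statement follows.

Let $Y$ be any orbifold of Nikulin type. The links of its singular points are copies of $\RR\PP^7$, so there is an exact sequence
\[
0\lra H^2(Y;\ZZ)\lra H^2(Y^{\rm sm};\ZZ)\overset{r}{\lra}(\ZZ/2)^{28}.
\]
This sequence is preserved by parallel transport. The line bundle $f_A^{*}(\cC_L|_{Z_A^0})$ extends to $Y_A^{\rm sm}$. Let $\ell$ be its first Chern class; then $2\ell=h_A$ by~\eqref{squares}. Near a singular point we have $\mu_2=\eta\eta^T$, and our line bundle is the sheaf of odd functions on $\CC^4\setminus\{0\}$. Hence $r(\ell)=(1,\ldots,1)$.

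A Nikulin orbifold has a double cover branched over the exceptional divisor and over the $28$ points. It gives a class $\ell'$ on the smooth locus with $2\ell'=\epsilon_1+\epsilon_2$ and $r(\ell')=(1,\ldots,1)$. After parallel transport $\ell-\ell'\in\Lambda$. Thus $h_A\equiv\epsilon_1+\epsilon_2\pmod{2\Lambda}$.
\end{proof}

\section{The period map in degree $4$}\label{sec:period}

\subsection{Reconstruction of $A$}

\begin{lmm}\label{lmm:aut}
Every projectivity of $\PP^{12}=\{u=0\}$ which preserves $S$ is induced by an element of $P$.
\end{lmm}

\begin{proof}
Such a projectivity $\phi$ fixes the triple point $L$ and preserves the cone $\sing S$. Hence it is triangular in the coordinates $(t,x,y)$, and its middle block preserves the Veronese surface. By~\eqref{levi}, after composing with an element of $\GL_3$ and rescaling we have
\[
\phi(t,x,y)=(t+\alpha(x,y),\ x+\beta(y),\ \gamma(y)),
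\]
with $\alpha,\beta,\gamma$ linear. Apply the equation $x^{\#}=ty$ to the image of $(1,rs,r^2s^{\#})$, where $\det s=0$. The coefficient of $r^2$ gives $\gamma(s^{\#})=s^{\#}$. Matrices of rank $1$ span $J$, so $\gamma$ is the identity.

The equation $xy=0$ now gives $\beta(ww^T)w=0$ for all $w\in\CC^3$. In other words $\beta$ lies in the kernel of the polarization map $\Sym^2\CC^3\otimes\Sym^2\CC^3\to\Sym^3\CC^3\otimes\CC^3$. That map is surjective, so its kernel has dimension $6$. The kernel contains the maps $b{\times}$ for $b\in J$, and therefore consists of them. By~\eqref{unip} we may assume that $\beta=0$. Then $x^{\#}=ty$ forces $\alpha=0$.
\end{proof}

\begin{lmm}\label{lmm:bott}
We have $H^0(S,\cT|_S)=0$ and $h^1(S,\cT\otimes\cT|_S)\le1$.
\end{lmm}

\begin{proof}
By Bott's theorem the Schur power of $\cU^{\vee}$ of weight $\lambda$ is acyclic if $\lambda+(3,2,1)$ has a zero entry, or two entries with the same absolute value. Otherwise it has cohomology in a single degree, equal to the number of positive roots of $\Sp(V)$ which are negative on $\lambda+(3,2,1)$. By~\eqref{tangent} the irreducible factors of our bundles give the following vectors $\lambda+(3,2,1)$:
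\[
\begin{array}{ll}
\cT:&(2,1,0),\ (4,1,0);\\
\cT(-1):&(1,0,-1),\ (3,0,-1);\\
\cT\otimes\cT:&(1,0,-1),\ (3,0,-1)\text{ (twice)},\ (5,0,-1),\ (4,1,-1),\ (3,2,-1);\\
\cT\otimes\cT(-1):&(0,-1,-2),\ (2,-1,-2)\text{ (twice)},\ (4,-1,-2),\ (3,0,-2),\ (2,1,-2).
\end{array}
\]
Only two factors have cohomology. The vector $(3,2,-1)$ gives a $1$-dimensional $H^1$, and $(4,-1,-2)$ gives an $H^3$. The lemma follows because $S\in|\cO_G(1)|$.
\end{proof}

\begin{prp}\label{prp:torelli}
Let $A,A'\in\LL^0$. Then $(Y_A,h_A)\cong(Y_{A'},h_{A'})$ if and only if $A'\in P\cdot A$.
\end{prp}

\begin{proof}
The construction is $P$-equivariant, which gives one implication. Suppose that the polarized orbifolds are isomorphic. By Proposition~\ref{prp:pol} a projectivity of $\PP^{12}$ takes $Z_A$ to $Z_{A'}$. It preserves $S$, since $S$ is the intersection of the quadrics containing either of them. By Lemma~\ref{lmm:aut} we may assume that $Z_A=Z_{A'}=:Z$. We will prove that $A=A'$.

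First we show that $\cC_A\cong\cC_{A'}$. Let $Z^0$ be the smooth locus of $Z$. By (N1) and Proposition~\ref{prp:local} we have $\pi_1(Z^0)=\ZZ/2$. By~\eqref{squares} the restrictions of $\cC_A$ and $\cC_{A'}$ to $Z^0$ differ by a line bundle with trivial square. This line bundle is either trivial or the one defining $f_A$. Both $\cC_A$ and $\cC_{A'}$ are locally free at a general point of $Z\cap\sing S$, while $f_A$ is ramified there. This excludes the second possibility. Now consider the exact sequence
\begin{equation}\label{resol}
0\lra\cT|_S\lra(W/A)\otimes\cO_S\lra\cC_A\lra0.
\end{equation}
It shows that $\cC_A$ is a maximal Cohen--Macaulay sheaf on $Z$, so it is determined by its restriction to $Z^0$. The same holds for $\cC_{A'}$. Thus $\cC_A\cong\cC_{A'}$.

Tensoring~\eqref{resol} by $\cT$ and applying Lemma~\ref{lmm:bott} we get
\[
\dim\Hom(\cT^{\vee},\cC_A)=h^0(\cT\otimes\cC_A)\le1.
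\]
Since $\cT^{\vee}=(W\otimes\cO_G)/\cT$, there is a natural surjection $\cT^{\vee}\to\cC_A$. By the inequality above it is the only non-zero map, up to scalars. The induced map $W\to H^0(\cC_A)$ has kernel $A$, because $H^0(\cT|_S)=0$. Therefore the isomorphism class of $\cC_A$ determines $A$.
\end{proof}

\subsection{Rationality of $\LL/P$}

\begin{prp}\label{prp:rational}
The field $\CC(\LL)^P$ is purely transcendental over $\CC$.
\end{prp}

\begin{proof}
The lagrangians transverse to $T_L=\{y=u=0\}$ are the graphs of the quadratic forms $\psi(y,u)$ on $J\oplus\CC$. As a $\GL_3$-module, the space of quadratic forms on $J$ has two irreducible summands. One consists of the forms $\la b,y^{\#}\ra$ with $b\in J$. The other is identified with the space of ternary quartics by setting $y=ww^T$.

By~\eqref{unip} the element $b\in J$ adds $\pm2\la b,y^{\#}\ra$ to $\psi(y,0)$. Thus each $J$-orbit contains exactly one $\psi$ for which $\psi(y,0)$ lies in the second summand. Such a $\psi$ is determined by
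\[
f(w):=\psi(ww^T,1)=f_0+f_2(w)+f_4(w),
\]
where $f_i$ is an arbitrary form of degree $i$. By~\eqref{levi} an element $g\in\GL_3$ sends $f(w)$ to $(\det g)^{-2}f(g^Tw)$. Hence $\CC(\LL)^P$ is the field of invariants of this representation.

A general $f_2$ can be brought to the form $w_1^2+w_2^2+w_3^2$. Its stabilizer consists of the matrices $\lambda g$ with $g\in\SO_3$ and $\lambda^4=1$. The scalar $\lambda$ multiplies $(f_0,f_4)$ by $\lambda^2=\pm1$. The Laplacian of a general $f_4$ is a general quadratic form. It can be diagonalized by an element of $\SO_3$, which is unique up to the rotation group $R$ of the cube. Hence
\[
\CC(\LL)^P=\CC(N)^{R\times\{\pm1\}},
\]
where $N$ is the $13$-dimensional vector space of pairs $(f_0,f_4)$ such that the Laplacian of $f_4$ is diagonal.

The harmonic quartic $w_2w_3(6w_1^2-w_2^2-w_3^2)$ and its cyclic permutations span a subrepresentation $N_1\subset N$. The group $R\times\{\pm1\}$ acts faithfully on $N_1$, as the group of all signed permutations. Thus the field of invariants of $\CC(N_1)$ is purely transcendental over $\CC$. By the no-name lemma the field of invariants of $\CC(N)$ is purely transcendental over it.
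\end{proof}

\subsection{Proof of Theorems~\ref{thm:family} and~\ref{thm:period}}

The first assertion of Theorem~\ref{thm:family} was proved in Subsection~\ref{subsec:type} and Proposition~\ref{prp:pol}. By Item~(4) of Proposition~\ref{prp:local} and Borel's theorem we get a regular map $\cP\colon\LL^0\to\DD_4$. By (N4) and Proposition~\ref{prp:torelli} its non-empty fibers are the $P$-orbits.

We have $\dim\LL=28$ and $\dim P=15$, while the period domain has dimension $13$. Hence the local lifts of $\cP$ to the period domain have fibers of pure dimension $15$, and so they are open maps. By the local Torelli theorem this gives the second assertion of Theorem~\ref{thm:family}. It also shows that the constructible set $\cP(\LL^0)$ is open, and therefore dense. Since the fibers of $\cP$ are orbits we have $\CC(\DD_4)=\CC(\LL)^P$. Thus $\DD_4$ is rational by Proposition~\ref{prp:rational}.\qed

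\section{The period spaces in degree $2$}\label{sec:two}

\subsection{Conic bundles with six nodes}

A divisor $F\subset\PP^2\times\PP^2$ of bidegree $(2,2)$ is given by a symmetric $3\times3$ matrix $M_F(x)$ of quadratic forms on the first factor. Suppose that $\rk M_F(x)\ge2$ for all $x$ and that $\det M_F\not\equiv0$. Then the lines in the singular conics form an \'etale double cover of the sextic $C_F:=\{\det M_F=0\}$. We need many $F$'s with six nodes. We will place the nodes on an elliptic curve, as in the classical construction of quartic surfaces with eight nodes.

Let $E=\{\ell_1=\ell_2=\ell_3=0\}$ be a smooth complete intersection of three divisors of bidegree $(1,1)$. It is a curve of genus $1$, and $H:=\cO_E(1,1)$ has degree $6$. By the Koszul complex the forms of bidegrees $(1,0)$, $(0,1)$, $(1,1)$ and $(2,2)$ cut out complete linear systems on $E$. Let $\Theta\subset E$ be a reduced divisor such that
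\begin{equation}\label{theta}
2\Theta\sim2H,\qquad\Theta\not\sim H.
\end{equation}
Then evaluation $H^0(E,H)\to H^0(\Theta,H|_\Theta)$ is bijective. In particular the $(1,1)$-forms vanishing on $\Theta$ are the linear combinations of the $\ell_j$'s.

Let $\cB$ be the variety of triples $(E,\Theta,F)$, where $F$ is a divisor of bidegree $(2,2)$ which is singular at the points of $\Theta$ and does not contain $E$. Given $(E,\Theta)$, choose a $(2,2)$-form cutting out $2\Theta$ on $E$. Its differentials at the points of $\Theta$ are conormal to $E$. By adding $\sum\ell_jm_j$, for suitable $(1,1)$-forms $m_j$, we obtain a form $F_0$ singular along $\Theta$. The $m_j$'s are unique modulo the $\ell_j$'s. Hence the possible $F$'s are
\begin{equation}\label{pencil}
F=F_0+\kappa(\ell_1,\ell_2,\ell_3),\qquad\text{$\kappa$ a quadratic form.}
\end{equation}
It follows that $\dim\cB=18+5+6=29$.

\begin{clm}\label{clm:unirat}
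The variety $\cB$ is irreducible and unirational.
\end{clm}

\begin{proof}
Choose an origin $o\in E$ such that $\cO_E(1,0)\sim3o$. We can write $E$ as $y^2=x^3+ax^2+bx$, in such a way that $\Theta-H\sim(0,0)-o$. Then $\cO_E(0,1)\sim2o+p$ for a point $p=(x,y)$. The quadruples $(a,b,x,y)$ form a rational $3$-fold. Over an open subset of it, the remaining data are bases of the sections of the two line bundles of degree $3$, a divisor $\Theta$ in a complete linear system, and a point of the affine space~\eqref{pencil}. They form a rational variety which dominates $\cB$.
\end{proof}

\begin{prp}\label{prp:sextic}
There is a smooth open dense $\cB^0\subset\cB$ on which the following hold:
\begin{enumerate}
\item[(1)] $\rk M_F(x)\ge2$ for all $x\in\PP^2$.
\item[(2)] $C_F$ is an irreducible sextic with six nodes and no other singularities.
\item[(3)] The double cover of $C_F$ is non-trivial over the normalization.
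\end{enumerate}
Moreover the sextics $C_F$ depend on $13$ moduli.
\end{prp}

\begin{proof}
Fix $(E,\Theta)$ and let $\kappa$ be general. The linear system spanned by the forms~\eqref{pencil} has base set $\Theta$, so $F$ is smooth away from $\Theta$ by Bertini. At a point of $\Theta$ the Hessian of $F$ is non-zero on the tangent line to $E$. Since $\kappa$ is general, it is non-degenerate. Thus $F$ has six nodes and no other singularities.

Let $N(x)$ be the $3\times3$ matrix with rows $\ell_j(x,\cdot)$. Then $M_F=M_{F_0}+N^T\kappa N$. If $N(x)$ is invertible, the condition $\rk M_F(x)\le1$ has codimension $3$ in the space of $\kappa$'s. Otherwise $\ker N(x)$ is a line $[y]$, and $(x,y)\in E$. In a basis whose last vector is $y$, varying $\kappa$ varies the upper left $2\times2$ block of $M_F(x)$ freely. If $(x,y)\notin\Theta$ the last diagonal entry is non-zero, and again the condition has codimension $3$. At the six remaining points the block is invertible for general $\kappa$. This proves (1).

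Over a neighborhood of a point of $C_F$ the threefold $F$ is analytically isomorphic to $\{y_1^2+y_2^2+\det M_F(x)\,y_3^2=0\}$. Hence $C_F$ has six nodes and no other singularities.

The nodes of $F$ impose independent conditions on $|K_{\PP^2\times\PP^2}+2F|=|\cO(1,1)|$. By Cynk's formula for the defect of a nodal hypersurface~\cite{Cy}, the group of Weil divisor classes of $F$ is spanned over $\QQ$ by the two hyperplane classes. Suppose that the double cover splits over the normalization of a component of $C_F$. Then the inverse image of that component in $F$ is the union of two prime divisors $R$ and $R'$. The divisor $R$ does not meet a general conic, so its class is a multiple of $\cO(1,0)$. On the other hand $R$ meets a general line of the ruling of $R'$ in one point. This is a contradiction.

Thus the cover is non-trivial over the normalization of every component. In particular no component is a line. A reducible nodal sextic which contains no line has at least eight nodes. This proves (2) and (3).

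The divisor $F$ determines $\Theta$, and $\Theta$ determines $E$. Hence the $F$'s form a family of dimension $29$. The cokernel of $M_F\colon\cO_{\PP^2}(-2)^3\to\cO_{\PP^2}^3$ is a square root of $\cO_{C_F}(4)$, so there are finitely many possibilities for it once $C_F$ is given. It determines $M_F$ up to congruence by a constant matrix; see Theorem~B of~\cite{Be}. Thus the sextics $C_F$ form a family of dimension $29-8=21$, and they have $13$ moduli.
\end{proof}

\subsection{A sublattice of index two}

Let $C\subset\PP^2$ be a smooth sextic and $\pi\colon\Xi\to\PP^2$ the double cover branched over $C$. Let $d\in H^2(\Xi;\ZZ)$ be the pull-back of a line, and let $\Phi:=d^{\bot}$. The lattice $\Phi$ has signature $(2,19)$, and $D(\Phi)=\ZZ/2$. The link between points of order $2$ in the Jacobian of $C$ and sublattices of index $2$ of $\Phi$ is well known, see~\cite{vG}. We give a topological proof, because we need compatibility with monodromy.

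\begin{lmm}\label{lmm:smith}
There is a natural isomorphism $H^1(C;\ZZ/2)\cong\Phi/2\Phi^{\vee}$.
\end{lmm}

\begin{proof}
Let $j$ be the inclusion of $\PP^2\setminus C$, and let $\ZZ_{-}$ be the sign local system of $\pi$. The exact sequence $0\to\ZZ\to\pi_{*}\ZZ\to j_!\ZZ_{-}\to0$ gives
\[
H^2(j_!\ZZ_{-})=H^2(\Xi;\ZZ)/\ZZ d=\Phi^{\vee},\qquad H^3(j_!\ZZ_{-})=0.
\]
Hence $\Phi^{\vee}/2\Phi^{\vee}=H^2(\PP^2,C;\ZZ/2)$. The map from this group to $H^2(\PP^2;\ZZ/2)$ has kernel $H^1(C;\ZZ/2)$. It is induced by the trace of $\pi$, so it sends $x$ to $(x,d)$ modulo $2$. Its kernel is therefore $\Phi/2\Phi^{\vee}$.
\end{proof}

Now take a point of $\cB^0$, and let $C$ be a smooth sextic close to $C_F$. Let $\gamma_1,\ldots,\gamma_6\in H^1(C;\ZZ/2)$ and $e_1,\ldots,e_6\in\Phi$ be the vanishing classes of the nodes. The $e_i$'s are pairwise orthogonal of square $-2$. The double cover of $C_F$ gives a class $\theta\in H^1(C;\ZZ/2)$ which is invariant under the local monodromy. Let $v\in\Phi$ represent the corresponding element of $\Phi/2\Phi^{\vee}$. We set
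\[
\Phi_v:=\{x\in\Phi\mid(x,v)\in2\ZZ\},\qquad
\Gamma'':=\{e_1,\ldots,e_6\}^{\bot}\subset\Phi,\qquad\Gamma':=\Gamma''\cap\Phi_v.
\]

\begin{prp}\label{prp:lattice}
Keep notation as above, and let $\ZZ h$ be the lattice with $q(h)=2$.
\begin{enumerate}
\item[(1)] The lattice $\ZZ h\oplus\Gamma''$ is isometric to $\Lambda$.
\item[(2)] The data $(\Phi,\Phi_v,\{\pm e_i\})$ determine an overlattice $\Lambda'\supset\ZZ h\oplus\Gamma'$ of index $2$. It is isometric to $\Lambda$, and $(h,\Lambda')=\ZZ$.
\end{enumerate}
\end{prp}

\begin{proof}
The nodes of $C_F$ can be smoothed independently. The monodromy of the $i$-th node acts by the transvection in $\gamma_i$ on $H^1(C;\ZZ/2)$, and by the reflection in $e_i$ on $\Phi$. Since $C_F$ is irreducible, the $\gamma_i$'s are linearly independent. In particular the transvections are non-trivial, and hence $\gamma_i$ corresponds to $e_i$ under Lemma~\ref{lmm:smith}. The invariance of $\theta$ then shows that $e_i\in\Phi_v$.

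By Item~(3) of Proposition~\ref{prp:sextic} the class $\theta$ is not in the span of the $\gamma_i$'s. Thus $v,e_1,\ldots,e_6$ are independent in $\Phi^{\vee}/2\Phi^{\vee}=\Hom(\Phi,\ZZ/2)$. It follows that the map
\[
\Phi_v\lra\ZZ^6,\qquad x\mapsto((x,e_1),\ldots,(x,e_6))
\]
is surjective modulo $2$. Its image contains $2\ZZ^6$, so it is surjective. The theory of discriminant forms~\cite{Ni} now gives canonical orthogonal decompositions
\begin{equation}\label{disc}
D(\Gamma')=D(\Phi_v)\oplus\la1/2\ra^6,\qquad D(\Gamma'')=D(\Phi)\oplus\la1/2\ra^6.
\end{equation}
Here $\la1/2\ra$ is the group $\ZZ/2$ with a generator of square $1/2$. Thus $\ZZ h\oplus\Gamma''$ is $2$-elementary of signature $(3,13)$ and length $8$, with non-zero characteristic element. This proves (1).

We have $\Phi_v^{\vee}=\Phi^{\vee}+\ZZ(v/2)$, and $\Phi_v$ contains both $2\Phi^{\vee}$ and $v$. Hence $\Phi_v$ is $2$-elementary of length $3$. Let $c$ be its characteristic element. Since the length is odd, we have $q(c)\equiv\pm1/2\pmod{2\ZZ}$ and $D(\Phi_v)=\la c\ra\oplus c^{\bot}$. The form $q$ takes integer values on $c^{\bot}$, so the signature of $c^\bot$ is $0$ or $4$ modulo $8$. The signature of $\Phi_v$ is $-17\equiv-1\pmod8$. Therefore $q(c)\equiv-1/2\pmod{2\ZZ}$.

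By~\eqref{disc} we may view $c$ as an element of $D(\Gamma')$. Then $h/2+c$ is isotropic. We let $\Lambda'$ be the even overlattice of $\ZZ h\oplus\Gamma'$ that it defines; clearly $(h,\Lambda')=\ZZ$. The group $D(\Lambda')$ is the orthogonal of $c$ in $D(\Gamma')$. It is $2$-elementary of length $8$ and contains elements of square $1/2$. Since $\Lambda'$ has signature $(3,13)$, it is isometric to $\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

For a point of $\cB^0$ let $\Xi_F$ be the minimal resolution of the double plane branched over $C_F$. Simultaneous resolution identifies $H^2(\Xi_F;\ZZ)$ with $H^2(\Xi;\ZZ)$, and it identifies the exceptional curves with the $e_i$'s up to sign. The identification is unique up to the reflections in the $e_i$'s and the covering involution, and all of these preserve $\Phi_v$. Hence $\Gamma'$, $\Gamma''$ and $\Lambda'$ are well defined, and they are locally constant over $\cB^0$.

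The line $H^{2,0}(\Xi_F)$ lies in $\Gamma'_\CC=\Gamma''_\CC$. By Proposition~\ref{prp:lattice} we obtain locally liftable holomorphic maps
\[
\cB^0\lra\DD_2',\qquad\cB^0\lra\DD_2''.
\]
They are algebraic by Borel's theorem. The sextics $C_F$ have $13$ moduli by Proposition~\ref{prp:sextic}. By the Torelli theorem for $K3$ surfaces, both maps have $13$-dimensional image, so they are dominant. The theorem now follows from Claim~\ref{clm:unirat}.\qed

\end{document}
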